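\documentclass{amsart}
\usepackage{amssymb, mathtools, enumitem}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}

\title{Almost all graphs are not Schur positive}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 05E05; Secondary 05C15, 05C69, 05C80}
\keywords{chromatic symmetric function, $e$-positivity, Schur positivity, random graph, specialization, invariant cone}

\begin{document}
\begin{abstract}
Stanley asked which graphs are $e$-positive. More than a quarter of the connected graphs on at most ten vertices are. We answer his question for almost all graphs: for large $n$, the proportion of graphs on $n$ labeled vertices that are $e$-positive, or even Schur positive, is at most $\exp(-n/\log^8n)$. The same bound holds for the random graph $G(n,p)$ with any fixed $p\le0.69$. For every fixed $0<p<1$, the probability of Schur positivity tends to zero along a set of integers of density one. The proof resembles the specialization--cone method of Tang, Wang, and Wang. The stable sets of a random graph define an approximate specialization of finite support. Schur positivity would confine an invariant cone of its transfer matrix to a half-space, and an estimate for the partial theta function rules this out.
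\end{abstract}

\maketitle

\section{Introduction}

In 1995, Stanley~\cite{Sta95} attached to each finite graph~$G$ the \emph{chromatic symmetric function}
\[
X_G=\sum_f\prod_{v\in V(G)}x_{f(v)},
\]
in which $f$ ranges over the proper colorings of~$G$ by positive integers. The graph is \emph{$e$-positive} if $X_G$ is a nonnegative combination of elementary symmetric functions. It is \emph{Schur positive} if $X_G$ is a nonnegative combination of Schur functions, that is, the Frobenius characteristic of a representation of a symmetric group. The first property implies the second. Stanley~\cite[p.~186]{Sta95} asked which graphs are $e$-positive, and he studied Schur positivity in~\cite{Sta98}.

The known positive answers concern highly structured graphs. Incomparability graphs of $(3+1)$-free posets are Schur positive by Gasharov~\cite{Gas96} and $e$-positive by Hikita~\cite{Hik24}. Vailaya~\cite{Vai26} proved that proper circular arc graphs are $e$-positive. There are also classifications within particular classes, such as those of Sun, Wang, and Wang~\cite{SWW26} for $e$-positive complete multipartite graphs and of Wang and Wang~\cite{WW26} for Schur positive three-legged spiders.

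The known negative answers are equally special. Dahlberg, She, and van Willigenburg~\cite{DSv20} and Tom~\cite{Tom26} excluded graphs with certain cut vertices. Tang, Wang, and Wang~\cite{TWW26} excluded caterpillars with a vertex of degree at least four. Wang and Wang~\cite{WW20} showed that connected unbalanced bipartite graphs are not Schur positive. Matherne and Morales~\cite{MM26} and Prajapati~\cite{Pra26} found claw-free graphs that are not Schur positive.

None of these results applies to a typical graph, and among small graphs positivity is common. By a computation reported in~\cite[\S1]{TWW24}, exactly $3{,}396{,}886$ of the $11{,}989{,}764$ connected graphs of order at most~$10$ are $e$-positive, or about $28\%$. This leads to the density form of Stanley's question.

\begin{problem}\label{prob}
As $n\to\infty$, what proportion of the graphs on $n$ vertices are $e$-positive? What proportion are Schur positive?
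\end{problem}

We know of no earlier result on either limit. We show that both are zero.

\begin{theorem}\label{thm:main}
For all large~$n$, the proportion of Schur positive graphs among the graphs with vertex set $\{1,\dots,n\}$ is at most $\exp(-n/\log^8n)$.
\end{theorem}

Almost all unlabeled graphs are connected and have no nontrivial automorphism. So the proportion also tends to zero among connected graphs counted up to isomorphism.

Let $G(n,p)$ be the random graph on $n$ vertices in which each edge is present independently with probability~$p$. Theorem~\ref{thm:main} is contained in the case $p=1/2$ of the next result.

\begin{theorem}\label{thm:Gnp}
Fix $0<p<1$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Let $p\le0.69$ and let $n$ be large. With probability at least $1-\exp(-n/\log^8n)$, the graph $G(n,p)$ is not Schur positive. Moreover, it cannot be made Schur positive by deleting at most $n/\log^8n$ vertices and adding at most $n/\log^8n$ new vertices with arbitrary neighborhoods.
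\item For arbitrary~$p$, the probability that $G(n,p)$ is Schur positive tends to zero as $n\to\infty$ through a set of integers of natural density one.
\end{enumerate}
\end{theorem}

We do not know whether part~(ii) holds for all~$n$ when $p>0.69$; see Section~\ref{sec:examples}.

The usual obstructions do not readily give Theorem~\ref{thm:main}. The connected-partition criterion of Wolfgang~\cite{Wol97} holds for every Hamiltonian graph, and hence for almost all graphs. The stable-partition criterion of Stanley~\cite{Sta98} requires one to know exactly which types of colorings exist. For random graphs this is a delicate matter, see Heckel and Panagiotou~\cite{HP23}, and we use no such information. Finally, neither positivity property passes to induced subgraphs, so an induced claw proves nothing.

Our proof resembles the \emph{specialization--cone method} of Tang, Wang, and Wang~\cite{TWW26}. They apply a specialization of finite support that is nonnegative on a basis, compute its value with companion matrices, and read off the sign from invariant cones. Our argument also has three steps, but we let the graph supply the specialization. First, counting tuples of disjoint stable sets gives a linear functional~$\theta_G$, which is nonnegative on Schur functions when $G$ is Schur positive. Second, a padding argument makes $\theta_G$ nearly multiplicative and cuts off its support at a prescribed size. Its values on certain rectangular Schur functions are then close to entries of powers of a companion matrix. Third, we show that the invariant cone generated by the initial row contains a row with a negative first entry.

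Several ingredients have earlier sources. Gasharov~\cite{Gas96} applied the Jacobi--Trudi identity to~$X_G$. The functional~$\theta_G$ is the squarefree part of Stanley's $G$-analogue of a symmetric function~\cite{Sta98}, evaluated at~$1$. Stanley used these analogues to show that the independence polynomial of~$G$ has only real zeros if all clan graphs of~$G$ are Schur positive; see also~\cite{LLYZ25}. Brown and Nowakowski~\cite{BN05} proved that almost every independence polynomial has a nonreal zero. Together these two facts say nothing about the positivity of $G$ itself. Our second-moment estimate is of the kind introduced by Bollob\'as and Erd\H os~\cite{BE76}, and we treat upper tails by the deletion argument of R\"odl and Ruci\'nski~\cite{RR95}.

Section~\ref{sec:transfer} constructs the specialization and proves the transfer formula. Section~\ref{sec:stable} collects estimates for stable sets in random graphs. Sections~\ref{sec:cone} and~\ref{sec:two} prove the two parts of Theorem~\ref{thm:Gnp}. Section~\ref{sec:examples} gives examples and describes what remains open.

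\section{The specialization and matrix transfer}\label{sec:transfer}

The goal of this section is Lemma~\ref{lem:transfer}. No randomness is involved.

We use standard facts on symmetric functions from~\cite[Ch.~7]{EC2}. Write $i_s(G)$ for the number of stable $s$-sets of~$G$. For a sequence $\kappa=(\kappa_1,\dots,\kappa_l)$ of integers, let $N_G(\kappa)$ be the number of tuples $(S_1,\dots,S_l)$ of pairwise disjoint stable sets with $|S_i|=\kappa_i$. The sets need not cover $V(G)$. This number does not depend on the order of the entries of~$\kappa$. Inside a sequence, $s^j$ stands for $j$ entries equal to~$s$.

Let $h_\kappa=h_{\kappa_1}\cdots h_{\kappa_l}$ be the complete homogeneous symmetric function, where $h_0=1$ and $h_s=0$ for $s<0$. Define a linear functional on symmetric functions by
\[
\theta_G(h_\kappa)=N_G(\kappa).
\]

\begin{lemma}\label{lem:positive}
If $G$ is Schur positive, then $\theta_G(h_\nu s_\lambda)\ge0$ for all partitions $\nu$ and~$\lambda$.
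\end{lemma}

\begin{proof}
Let $n=|V(G)|$. The functional~$\theta_G$ vanishes in degrees above~$n$. Suppose that $\kappa$ has sum $d\le n$. The Hall inner product $\langle X_G,h_\kappa h_1^{n-d}\rangle$ counts the proper colorings with class sizes $(\kappa,1^{n-d})$, so it equals $(n-d)!\,N_G(\kappa)$. By linearity,
\[
(n-d)!\,\theta_G(f)=\langle X_G,\,fh_1^{n-d}\rangle
\]
for every $f$ that is homogeneous of degree~$d$. For $f=h_\nu s_\lambda$, both arguments of the inner product are Schur positive, the second by the Pieri rule.
\end{proof}

We write $(c_1,\dots,c_l)\vDash k$ for a composition of~$k$ with any number $l$ of parts.

\begin{lemma}\label{lem:rectangle}
Let $a\ge2$ and $k\ge1$. If $N_G(\nu,a+1)=0$, then
\[
\theta_G\bigl(h_\nu s_{(a-1)^k}\bigr)
=\sum_{(c_1,\dots,c_l)\vDash k}(-1)^{k-l}\,
N_G(\nu,\,a^{k-l},\,a-c_1,\dots,a-c_l).
\]
\end{lemma}

\begin{proof}
The Jacobi--Trudi identity reads
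\[
s_{(a-1)^k}=\sum_{\sigma\in\mathfrak S_k}\operatorname{sgn}(\sigma)\prod_{i=1}^kh_{a-1-i+\sigma(i)}.
\]
If $\sigma(i)\ge i+2$ for some~$i$, then the term has a factor $h_s$ with $s\ge a+1$. Subsets of stable sets are stable, so this term contributes zero by the hypothesis. Every other permutation is a product of cycles $(i\ \ i+1\ \cdots\ i+c-1)$ on consecutive intervals. A cycle of length~$c$ contributes $(-1)^{c-1}h_a^{c-1}h_{a-c}$.
\end{proof}

For a real sequence $b=(b_1,b_2,\dots)$, define the \emph{companion matrix}
\[
A(b)=
\begin{pmatrix}
b_1&1&0&0&\cdots\\
-b_2&0&1&0&\cdots\\
b_3&0&0&1&\cdots\\
\vdots&\vdots&\vdots&\vdots&\ddots
\end{pmatrix}.
\]
It acts on finitely supported rows. Let $\mathbf e_1$ be the first standard column, and put $D_k(b)=\mathbf e_1^\top A(b)^k\mathbf e_1$. Splitting a closed walk at its returns to the index~$1$ gives
\begin{equation}\label{eq:Dk}
D_k(b)=\sum_{(c_1,\dots,c_l)\vDash k}(-1)^{k-l}\,b_{c_1}\cdots b_{c_l}.
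\end{equation}
In particular, $D_k(b)$ is a polynomial in $b_1,\dots,b_k$.

\begin{lemma}[Transfer formula]\label{lem:transfer}
Let $a>k\ge1$ and $z\ge1$ be integers, let $0<\varepsilon<1$, and put $j=\lceil z/\varepsilon\rceil$. Let $\mu_{a-k},\dots,\mu_a$ be positive numbers such that
\begin{equation}\label{eq:bc}
b_c=\mu_{a-c}\,\mu_a^{c-1}/\mu_{a-1}^c
\end{equation}
is at most~$1$ for $1\le c\le k$. Let $G$ be a graph, let $Z$ be a set of at most $z$ vertices, and put $H=G-Z$. Suppose that the following hold for $a-k\le s\le a$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $i_{a+1}(H)=0$.
\item $i_s(H)\le(1+\varepsilon)\mu_s$.
\item $i_s(H-W)\ge(1-\varepsilon)\mu_s$ for every set $W$ of at most $(2k+1)aj$ vertices.
\end{enumerate}
Then there is a partition $\nu$ with $N_G(\nu)>0$ and
\[
\left|\frac{\theta_G\bigl(h_\nu s_{(a-1)^k}\bigr)}{N_G(\nu)\,\mu_{a-1}^k}-D_k(b)\right|
\le2^{k-1}\left(\Bigl(\frac{1+\varepsilon}{1-\varepsilon}\Bigr)^k-1\right).
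\]
\end{lemma}

\begin{proof}
Let $t$ be the largest number of pairwise disjoint stable $(a+1)$-sets in~$G$. Each such set meets~$Z$ by~(a), so $t\le z\le j$. Take
\[
\nu=\bigl((a+1)^t,\ a^j,\ (a-1)^j,\ \dots,\ (a-k)^j\bigr).
\]
Then $N_G(\nu,a+1)=0$ by the choice of~$t$.

Let $\kappa$ be a sequence with at most $(2k+1)j$ entries, and let $a-k\le s\le a$. Let $N'$ count the tuples of type $(\kappa,s)$ whose last set avoids~$Z$. By~(a), a tuple of type~$\kappa$ covers at most $(2k+1)aj$ vertices of~$H$. Hence (b) and~(c) give
\begin{equation}\label{eq:extend}
(1-\varepsilon)\mu_sN_G(\kappa)\le N'\le(1+\varepsilon)\mu_sN_G(\kappa).
\end{equation}
Starting from $\kappa=((a+1)^t)$ and using the lower bound repeatedly, we obtain $N_G(\nu)>0$.

Now suppose also that $\kappa$ begins with~$\nu$. A tuple of type $(\kappa,s)$ then contains more than $j$ sets of size~$s$. They are disjoint, so at most $z$ of them meet~$Z$. By symmetry among these positions, the last set meets~$Z$ in at most a fraction $z/j\le\varepsilon$ of the tuples. Thus $(1-\varepsilon)N_G(\kappa,s)\le N'\le N_G(\kappa,s)$, and \eqref{eq:extend} gives
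\begin{equation}\label{eq:mult}
(1-\varepsilon)\mu_sN_G(\kappa)\le N_G(\kappa,s)\le\frac{1+\varepsilon}{1-\varepsilon}\,\mu_sN_G(\kappa).
\end{equation}

Each term of Lemma~\ref{lem:rectangle} is obtained by appending to~$\nu$ exactly $k$ entries, all between $a-k$ and~$a$. Since $t+(k+1)j+k-1\le(2k+1)j$, we may apply \eqref{eq:mult} at each of the $k$ steps. Therefore
\[
N_G(\nu,\,a^{k-l},\,a-c_1,\dots,a-c_l)
=\rho\,N_G(\nu)\,\mu_a^{k-l}\prod_{i=1}^l\mu_{a-c_i}
=\rho\,N_G(\nu)\,\mu_{a-1}^k\prod_{i=1}^lb_{c_i},
\]
where $\rho$ depends on the term and satisfies $(1-\varepsilon)^k\le\rho\le\bigl(\frac{1+\varepsilon}{1-\varepsilon}\bigr)^k$. There are $2^{k-1}$ terms and each $b_{c_i}$ is at most~$1$. Comparison with \eqref{eq:Dk} completes the proof.
\end{proof}

In other words, $f\mapsto\theta_G(h_\nu f)/N_G(\nu)$ approximates the specialization that sends $h_s$ to~$\mu_s$ for $a-k\le s\le a$ and to~$0$ for $s>a$.

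\section{Stable sets in random graphs}\label{sec:stable}

In this section we record the probabilistic estimates used in both proofs. From now on $0<p<1$ is fixed, $q=1-p$, $L=\log n$, and $n$ is large. The expected number of stable $s$-sets in $G(n,p)$ is
\[
\mu_s=\mu_s(n)=\binom ns q^{\binom s2}.
\]
Call $s=s(n)$ \emph{critical} if $q^s=n^{-2+o(1)}$. Then $s=\Theta(L)$, and $s+O(1)$ is critical as well. We have
\[
(nq^{s/2}/s)^s\le\mu_s\le(nq^{(s-1)/2})^s.
\]
Hence, for any $1\le y\le n$, the largest $s$ with $\mu_s\ge y$ is critical. For critical~$s$,
\begin{equation}\label{eq:ratio}
\frac{\mu_{s+1}}{\mu_s}=\frac{n-s}{s+1}\,q^s=n^{-1+o(1)}.
\end{equation}
If $a$ is critical and $c$ is fixed, then the number $b_c$ in \eqref{eq:bc} is
\begin{equation}\label{eq:limit}
b_c=q^{\binom c2}\prod_{i=0}^{c-1}\frac{(a-i)(n-a+1)}{a(n-a+1+i)}.
\end{equation}
So $b_c\le1$ and $b_c\to q^{\binom c2}$.

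We use the following case of Janson's inequality; see~\cite[Thm.~2.14]{JLR00}.

\begin{theorem}[Janson]\label{thm:Janson}
Let $Y$ be the number of stable $s$-sets in a binomial random graph, where $s\ge2$. Let $\Delta$ be the expected number of ordered pairs of stable $s$-sets, equal or not, that share at least two vertices. Then
\[
\PP\bigl(Y\le(1-\eta)\EE Y\bigr)\le\exp\bigl(-\eta^2(\EE Y)^2/(2\Delta)\bigr)
\qquad\text{for $0\le\eta\le1$.}
\]
\end{theorem}

\begin{lemma}\label{lem:second}
Let $s$ be critical and $n/2\le n'\le n$. Put $Y=i_s(G(n',p))$ and $\mu=\EE Y$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item The expected number of ordered pairs of distinct stable $s$-sets that share at least two vertices is at most $\mu^2n^{-2+o(1)}+\mu n^{-1+o(1)}$.
\item Fix $\gamma>0$ and put $K=\min\{\mu,n^{2-\gamma}\}$. For large~$n$ and all $0<\eta\le1$,
\[
\PP\bigl(Y\le(1-\eta)\mu\bigr)\le\exp(-\eta^2K/4)
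\quad\text{and}\quad
\PP\bigl(Y\ge(1+\eta)\mu\bigr)\le\frac{2}{\eta^2K}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Two independent uniform $s$-sets share $l$ vertices with probability at most $(s^2/n')^l$. So the pairs that share exactly $l$ vertices contribute at most
\[
\mu^2\bigl(2s^2q^{-l/2}/n\bigr)^l.
\]
For $2\le l\le7$ this is $\mu^2n^{-l+o(1)}$. For $8\le l\le2s/3$ it is at most $\mu^2n^{-l/4}$, because $q^{-s/3}=n^{2/3+o(1)}$.

The pairs that share exactly $s-d$ vertices, where $1\le d<s/3$, contribute
\[
\mu\binom sd\binom{n'-s}d q^{\binom s2-\binom{s-d}2}
\le\mu\bigl(snq^{s-(d+1)/2}\bigr)^d.
\]
The quantity in parentheses is $n^{-1+o(1)}$ for $d=1$, and it is at most $n^{-2/3+o(1)}$ throughout the range. Summing over $l$ and~$d$ proves~(i).

Adding the pairs of equal sets, we find $\Delta/\mu^2\le(1+o(1))/\mu+n^{-2+o(1)}\le2/K$. Theorem~\ref{thm:Janson} gives the first bound in~(ii). Two sets that share at most one vertex are stable independently, so $\operatorname{Var}Y\le\Delta$. Chebyshev's inequality gives the second bound.
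\end{proof}

We shall apply this lemma to $G(n,p)-W$ for fixed vertex sets~$W$. A uniform $s$-set meets~$W$ with probability at most $s|W|/n$, so
\begin{equation}\label{eq:deleted}
\EE\,i_s\bigl(G(n,p)-W\bigr)\ge(1-s|W|/n)\,\mu_s.
\end{equation}

\section{A cone proof for densities up to \texorpdfstring{$0.69$}{0.69}}\label{sec:cone}

Here we prove Theorem~\ref{thm:Gnp}(i) in two steps. We first find a negative entry in a power of the limiting transfer matrix. We then verify the hypotheses of Lemma~\ref{lem:transfer}.

Write $A_q$ and $D_k(q)$ for $A(b)$ and $D_k(b)$ when $b_c=q^{\binom c2}$ for all~$c$. By \eqref{eq:Dk},
\begin{equation}\label{eq:theta}
\sum_{k\ge0}D_k(q)x^k=\frac1{\Theta(x)},
\qquad\text{where}\quad
\Theta(x)=\sum_{c\ge0}(-1)^cq^{\binom c2}x^c.
\end{equation}
The entire function $\Theta$ is the \emph{partial theta function}. The rows $\mathbf e_1^\top A_q^k$ with $k\ge0$ generate the smallest $A_q$-invariant cone that contains~$\mathbf e_1^\top$. The next lemma says that this cone does not lie in the half-space of rows with nonnegative first entry.

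\begin{lemma}\label{lem:cone}
If $0.31\le q<1$, then $D_k(q)<0$ for some~$k$.
\end{lemma}

\begin{proof}
Suppose that $D_k(q)\ge0$ for all~$k$. By \eqref{eq:Dk},
\[
D_1(q)=1,\qquad D_2(q)=1-q,\qquad\text{and}\qquad D_3(q)=(1-q)(1-q-q^2).
\]
Hence $q<0.62$. We claim that $\Theta(x)>0$ for $0\le x\le q^{-2}$.

First let $x=y/q$ with $0\le y\le1$. From $c=3$ on, the terms of $\Theta(y/q)$ alternate in sign and decrease in absolute value. Thus
\[
\Theta(y/q)\ge1-\frac{y(1-y)}q-y^3+q^2y^4-q^5y^5.
\]
For $0.31\le q\le0.62$ we have $1/q\le3.226$ and $q^2-q^5\ge0.093$. So
\[
\Theta(y/q)\ge g(y),\qquad\text{where}\quad g(y)=1-3.226\,y(1-y)-y^3+0.093\,y^4.
\]
Now $g(0.72)=0.00138\ldots$ and $g'(0.72)=0.00308\ldots$, while $g''(y)\ge6.452-6y>0.4$ on $[0,1]$. Taylor's formula at $0.72$ gives $g(y)\ge0.001-0.004^2/0.8>0$ on $[0,1]$.

Next let $q^{-1}\le x\le q^{-2}$. Jacobi's triple product identity~\cite[Thm.~2.8]{And76} states that
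\[
\sum_{c\in\mathbb Z}(-1)^cq^{c(c-1)/2}x^c=\prod_{i\ge1}(1-q^i)(1-xq^{i-1})(1-q^i/x).
\]
The factors $1-x$ and $1-qx$ are nonpositive, and all the others are nonnegative. So the sum is nonnegative. Moving its terms with $c<0$ to the other side, we obtain
\begin{equation}\label{eq:lower}
\Theta(x)\ge\sum_{d\ge1}(-1)^{d-1}q^{d(d+1)/2}x^{-d}\ge\frac qx-\frac{q^3}{x^2}>0.
\end{equation}
This proves the claim.

Pringsheim's theorem~\cite[Thm.~IV.6]{FS09} says that a power series with nonnegative coefficients and finite radius of convergence~$R$ is singular at $x=R$. By the claim, the series in \eqref{eq:theta} therefore converges at $x=q^{-2}$. Keep only its terms with $k=1$ and $k=2$, and apply \eqref{eq:lower}. This gives
\[
1\ge(q^3-q^7)\bigl(q^{-2}+(1-q)q^{-4}\bigr)=(1-q^4)\Bigl(q+\frac1q-1\Bigr).
\]
For $q<0.62$ the right side exceeds $0.85\cdot1.23>1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:Gnp}(i)}]
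By Lemma~\ref{lem:cone}, fix $k$ with $D_k(q)<0$. Fix $\varepsilon>0$ so small that the error bound in Lemma~\ref{lem:transfer} is less than $|D_k(q)|/2$. Let $a$ be the largest integer with $\mu_a\ge n/L^4$, and put
\[
M=\min\{\mu_a,n\},\qquad r=\lceil M/L^{7/2}\rceil,\qquad z=(k+3)(a+1)r.
\]
Then $a$ is critical and $r\ge n/L^{15/2}$. By \eqref{eq:ratio}, we have $\mu_s\ge M$ for $a-k\le s\le a$. We also have $\mu_{a+1}\le M/L^4$. This follows from the choice of~$a$ if $M=n$, and from \eqref{eq:ratio} if $M=\mu_a$. Put
\[
w=(2k+1)a\lceil z/\varepsilon\rceil+z=O(M/L^{3/2}).
\]
Let $G=G(n,p)$, and consider three events. In the last two, $s$ ranges over $a-k\le s\le a$.
\begin{enumerate}[label=(E\arabic*)]
\item There is a set $Z_{a+1}$ of at most $r(a+1)$ vertices with $i_{a+1}(G-Z_{a+1})=0$.
\item For each~$s$, there is a set $Z_s$ of at most $rs$ vertices with $i_s(G-Z_s)\le(1+\varepsilon)\mu_s$.
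\item For each~$s$ and every set $W$ of at most $w$ vertices, $i_s(G-W)\ge(1-\varepsilon)\mu_s$.
\end{enumerate}

If (E1) fails, then we can greedily choose $r$ disjoint stable $(a+1)$-sets. The probability of this is at most $\mu_{a+1}^r/r!\le(3L^{-1/2})^r$.

If (E2) fails for some~$s$, then choosing sets one at a time shows that $N_G(s^r)>(1+\varepsilon)^r\mu_s^r$. Disjoint sets are stable independently, so $\EE N_G(s^r)\le\mu_s^r$. By Markov's inequality, (E2) fails with probability at most $(k+1)(1+\varepsilon)^{-r}$.

For (E3) it is enough to consider sets with $|W|=w$. Since $sw/n=O(L^{-1/2})$, the mean of $i_s(G-W)$ is at least $(1-\varepsilon/2)\mu_s$ by \eqref{eq:deleted}. Apply Lemma~\ref{lem:second}(ii) with $\gamma=1$ and $\eta=\varepsilon/2$, so that $K\ge M/2$. Then (E3) fails with probability at most
\[
(k+1)\,n^w\exp(-\varepsilon^2M/32)=\exp(-\Omega(M)),
\]
because $wL=o(M)$.

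Thus the probability that one of the three events fails is $\exp(-\Omega(r))$, which is at most $\exp(-n/L^8)$ for large~$n$.

Suppose that all three events hold. Let $G'$ be obtained from~$G$ by deleting a set~$Z'$ of at most $r$ vertices and adding at most $r$ new vertices. Put
\[
H=G-(Z'\cup Z_{a-k}\cup\dots\cup Z_{a+1}).
\]
This is an induced subgraph of both $G$ and~$G'$, and it omits at most $z$ vertices of each. Conditions (a), (b), and~(c) of Lemma~\ref{lem:transfer} follow from (E1), (E2), and~(E3), respectively. By \eqref{eq:limit}, we have $b_c\le1$ and $D_k(b)\to D_k(q)$. Applying Lemma~\ref{lem:transfer} to~$G'$, we obtain $\theta_{G'}(h_\nu s_{(a-1)^k})<0$ for some~$\nu$. By Lemma~\ref{lem:positive}, $G'$ is not Schur positive.
\end{proof}

Taking $p=1/2$ proves Theorem~\ref{thm:main}.

\section{A two-term proof for arbitrary densities}\label{sec:two}

Here we prove Theorem~\ref{thm:Gnp}(ii). The number $k$ of rows will now grow with~$n$, so we choose $\nu$ to leave only two terms in Lemma~\ref{lem:rectangle}.

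\begin{corollary}\label{cor:two}
Let $G$ be a Schur positive graph with independence number $a\ge2$. Let $t$ be the largest number of pairwise disjoint stable $a$-sets. Then
\[
N_G\bigl(a^{t-1},(a-1)^k\bigr)\ge(k-1)\,N_G\bigl(a^t,(a-1)^{k-2},a-2\bigr)
\qquad\text{for $k\ge2$.}
\]
\end{corollary}

\begin{proof}
Take $\nu=(a^{t-1})$ in Lemmas~\ref{lem:positive} and~\ref{lem:rectangle}. The terms with $k-l\ge2$ vanish by the choice of~$t$. One composition of~$k$ has $k$ parts, and $k-1$ compositions have $k-1$ parts.
\end{proof}

Fix $0<\delta<1/2$. Let $a$ be the largest integer with $\mu_a\ge n^\delta$, and put $m=\mu_a$. Call $n$ \emph{$\delta$-good} if $m\le n^{1-\delta}$.

\begin{proposition}\label{prop:good}
The probability that $G(n,p)$ is Schur positive tends to zero as $n\to\infty$ through $\delta$-good integers.
\end{proposition}

\begin{proof}
Put $G=G(n,p)$, $k=\lceil mL\rceil$, and $d=\lceil2/\delta\rceil$. Form a graph on the stable $a$-sets of~$G$ by joining two of them when they intersect, and call its components \emph{clusters}. We first show that the following hold with probability $1-o(1)$.
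\begin{enumerate}[label=(F\arabic*)]
\item $i_{a+1}(G)=0$, $1\le i_a(G)\le2m$, and $i_{a-1}(G)\le2\mu_{a-1}$.
\item Every cluster consists of at most $d$ sets.
\item Every set of at most $da$ vertices meets at most $\mu_{a-1}/k$ stable $(a-1)$-sets.
\item $i_s(G-W)\ge\mu_s/2$ for $s\in\{a-2,a-1\}$ and all $W$ with $|W|\le2ak$.
\end{enumerate}
We use Lemma~\ref{lem:second}(ii) with $\gamma=\delta/2$. By \eqref{eq:ratio}, we have $\mu_{a+1}\le n^{-\delta+o(1)}$ and $\mu_{a-1}=mn^{1+o(1)}$. So (F1) follows from Markov's inequality and that lemma.

By Lemma~\ref{lem:second}(i), with probability $1-o(1)$ no two distinct stable $a$-sets share two vertices. In that case a cluster with more than $d$ sets contains $d+1$ sets that pairwise share at most one vertex, ordered so that each set after the first meets an earlier one. Such sets are stable independently. The expected number of these sequences is therefore at most $m(mda^2/n)^d=o(1)$. This proves~(F2).

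For (F3), take $s=a-1$ and $\eta=1/(3k)$. If $|U|=da$, then the mean of $i_s(G-U)$ is at least $(1-\eta)\mu_s$ by \eqref{eq:deleted}. For both $G$ and $G-U$ we have
\[
\eta^2K=n^{1+o(1)}/m\ge n^{\delta+o(1)}.
\]
There are only $\exp(O(L^2))$ sets~$U$. So with probability $1-o(1)$ we have $i_s(G)\le(1+\eta)\mu_s$, and $i_s(G-U)\ge(1-2\eta)\mu_s$ for every~$U$. Subtraction gives~(F3).

For (F4), note that $2ak\le n^{1-\delta+o(1)}$. By \eqref{eq:deleted} the mean of $i_s(G-W)$ is $(1-o(1))\mu_s$, and $K\ge n$. Each of the $\exp(o(n))$ sets~$W$ fails with probability $\exp(-\Omega(n))$. This proves~(F4).

Now assume (F1)--(F4), and let $t$ be as in Corollary~\ref{cor:two}. Then $i_a(G)/d\le t\le k$. Let $\mathcal P_u$ be the set of unordered families of $u$ pairwise disjoint stable $a$-sets. For such a family~$\mathcal A$, let $F(\mathcal A,l)$ be the number of $l$-tuples of pairwise disjoint stable $(a-1)$-sets that avoid all members of~$\mathcal A$. Put
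\[
T=\sum_{\mathcal B\in\mathcal P_t}F(\mathcal B,k-2).
\]
By (F4), we have $T>0$ and
\begin{equation}\label{eq:right}
N_G\bigl(a^t,(a-1)^{k-2},a-2\bigr)\ge t!\,T\mu_{a-2}/2.
\end{equation}

Let $\mathcal A\in\mathcal P_{t-1}$. It has the largest possible number of members in every cluster but one, say~$\mathcal C$. Replace its members in~$\mathcal C$ by a fixed largest disjoint subfamily of~$\mathcal C$, and call the result $\mathcal B\in\mathcal P_t$. By (F2), each $\mathcal B$ arises from at most $2^di_a(G)\le2^ddt$ families~$\mathcal A$.

Classify the tuples counted by $F(\mathcal A,k)$ according to the number~$i$ of their sets that meet a member of~$\mathcal C$. The other $k-i$ sets avoid all members of~$\mathcal B$. By (F4), we have $F(\mathcal B,k)\ge(\mu_{a-1}/2)^iF(\mathcal B,k-i)$. Together with (F3), this gives
\[
F(\mathcal A,k)
\le\sum_{i=0}^k\binom ki\Bigl(\frac{\mu_{a-1}}k\Bigr)^iF(\mathcal B,k-i)
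\le\Bigl(1+\frac2k\Bigr)^kF(\mathcal B,k)
\le8F(\mathcal B,k).
\]
By (F1), we have $F(\mathcal B,k)\le4\mu_{a-1}^2F(\mathcal B,k-2)$. Summing over~$\mathcal A$, we obtain
\begin{equation}\label{eq:left}
N_G\bigl(a^{t-1},(a-1)^k\bigr)
=(t-1)!\sum_{\mathcal A\in\mathcal P_{t-1}}F(\mathcal A,k)
\le2^{d+5}d\,t!\,T\mu_{a-1}^2.
\end{equation}

If $G$ were Schur positive, then Corollary~\ref{cor:two}, \eqref{eq:right}, and \eqref{eq:left} would give
\[
k-1\le2^{d+6}d\,\mu_{a-1}^2/\mu_{a-2}.
\]
The right side is $O(m)$ by \eqref{eq:limit} with $c=2$. This contradicts $k\ge mL$ for large~$n$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:Gnp}(ii)}]
We count the integers $n\in[N,2N]$ that are not $\delta$-good, for large~$N$. The implied constants below depend only on~$p$. By \eqref{eq:ratio}, for each such~$n$ the critical integer $s=a+1$ satisfies
\begin{equation}\label{eq:bad}
(2N)^{-2\delta}\le\mu_s(n)\le(2N)^\delta.
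\end{equation}
Since $1\le\mu_s(n)/\mu_s(N)\le3^s=N^{O(1)}$, we have $|\log\mu_s(N)|=O(\log N)$. By \eqref{eq:ratio}, this leaves $O(1)$ possible values of~$s$. For each of them,
\[
\log\frac{\mu_s(n+1)}{\mu_s(n)}=\log\frac{n+1}{n+1-s}\ge\frac s{2N+1}=\Omega\Bigl(\frac{\log N}N\Bigr).
\]
So \eqref{eq:bad} holds for only $O(\delta N)$ values of~$n$. Hence the integers that are not $\delta$-good have upper density $O(\delta)$.

Let $\pi_n$ be the probability that $G(n,p)$ is Schur positive. Since $\delta$ is arbitrary, Proposition~\ref{prop:good} shows that $(\pi_1+\dots+\pi_N)/N\to0$. A bounded nonnegative sequence with this property tends to zero along a set of density one.
\end{proof}

\section{Explicit examples and the limits of the method}\label{sec:examples}

For uniformly random graphs, Lemma~\ref{lem:cone} can be replaced by four multiplications. Let $q=1/2$. The first four coordinates of the rows $\mathbf e_1^\top A_q^k$ for $k=1,2,3,4$ are
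\[
(1,1,0,0),\qquad
\bigl(\tfrac12,1,1,0\bigr),\qquad
\bigl(\tfrac18,\tfrac12,1,1\bigr),\qquad\text{and}\qquad
\bigl(-\tfrac1{64},\tfrac18,\tfrac12,1\bigr).
\]
Thus $D_4(1/2)=-1/64$, and a rectangle with four rows suffices for Theorem~\ref{thm:main}.

Corollary~\ref{cor:two} is useful for individual graphs as well. Let $k\ge4$. Join a triangle to a cycle of length $2k-3$ by one edge, and let $G$ be the complement of this graph. Then $G$ has $2k$ vertices, $a=3$, and $t=1$. The types of its stable partitions are exactly the partitions dominated by $(3,2^{k-2},1)$, so $G$ passes Stanley's stable-partition criterion. The complement of~$G$ has a unique perfect matching, and hence
\[
N_G(2^k)=k!<(k-1)(2k-3)(k-2)!=(k-1)\,N_G(3,2^{k-2},1).
\]
So $G$ is not Schur positive.

The constant $0.69$ is nearly the best that Section~\ref{sec:cone} can give. Katkova, Lobova, and Vishnyakova~\cite{KLV03} proved that $\Theta$ has only real zeros if and only if $q\le0.3092\ldots$. In that range $\Theta(x)=\prod_i(1-x/x_i)$ with every $x_i>0$, so every $D_k(q)$ is positive. We have not decided whether Theorem~\ref{thm:Gnp}(ii) needs an exceptional set when $p$ is close to~$1$.

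The true size of the proportion in Problem~\ref{prob} also remains open. Complements of bipartite graphs are $e$-positive by Stanley~\cite{Sta95}. With Theorem~\ref{thm:main}, this places both proportions between $2^{-n^2/4}$ and $\exp(-n/\log^8n)$ for large~$n$.

\section*{Disclosure of artificial intelligence use}

This paper was written by an AI model. No computer calculation was used in the proofs.

\begin{thebibliography}{99}

\bibitem{And76}
G.E. Andrews, \emph{The Theory of Partitions}, Addison-Wesley, 1976.

\bibitem{BE76}
B. Bollob\'as and P. Erd\H os, Cliques in random graphs, \emph{Math. Proc. Cambridge Philos. Soc.} 80 (1976), 419--427.

\bibitem{BN05}
J.I. Brown and R.J. Nowakowski, Average independence polynomials, \emph{J. Combin. Theory Ser. B} 93 (2005), 313--318.

\bibitem{DSv20}
S. Dahlberg, A. She, and S. van Willigenburg, Schur and $e$-positivity of trees and cut vertices, \emph{Electron. J. Combin.} 27(1) (2020), \#P1.2.

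\bibitem{FS09}
P. Flajolet and R. Sedgewick, \emph{Analytic Combinatorics}, Cambridge Univ. Press, 2009.

\bibitem{Gas96}
V. Gasharov, Incomparability graphs of $(3+1)$-free posets are $s$-positive, \emph{Discrete Math.} 157 (1996), 193--197.

\bibitem{HP23}
A. Heckel and K. Panagiotou, Colouring random graphs: tame colourings, arXiv:2306.07253.

\bibitem{Hik24}
T. Hikita, A proof of the Stanley--Stembridge conjecture, arXiv:2410.12758.

\bibitem{JLR00}
S. Janson, T. \L uczak, and A. Ruci\'nski, \emph{Random Graphs}, Wiley, 2000.

\bibitem{KLV03}
O.M. Katkova, T. Lobova, and A.M. Vishnyakova, On power series having sections with only real zeros, \emph{Comput. Methods Funct. Theory} 3 (2003), 425--441.

\bibitem{LLYZ25}
E.Y.H. Li, G.M.X. Li, A.L.B. Yang, and Z.-X. Zhang, A symmetric function approach to log-concavity of independence polynomials, arXiv:2501.04245.

\bibitem{MM26}
J.P. Matherne and A.H. Morales, Chromatic symmetric functions of claw-free graphs are not Schur positive, arXiv:2607.21508.

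\bibitem{Pra26}
J. Prajapati, A counterexample to the claw-free Schur-positivity conjecture, arXiv:2607.26364.

\bibitem{RR95}
V. R\"odl and A. Ruci\'nski, Threshold functions for Ramsey properties, \emph{J. Amer. Math. Soc.} 8 (1995), 917--942.

\bibitem{Sta95}
R.P. Stanley, A symmetric function generalization of the chromatic polynomial of a graph, \emph{Adv. Math.} 111 (1995), 166--194.

\bibitem{Sta98}
R.P. Stanley, Graph colorings and related symmetric functions: ideas and applications, \emph{Discrete Math.} 193 (1998), 267--286.

\bibitem{EC2}
R.P. Stanley, \emph{Enumerative Combinatorics}, Vol.~2, Cambridge Univ. Press, 1999.

\bibitem{SWW26}
A.Y. Sun, D.G.L. Wang, and W.Z.Y. Wang, An $e$-positive classification for complete multipartite graphs, arXiv:2607.19110.

\bibitem{TWW24}
D.Q.B. Tang, D.G.L. Wang, and M.M.Y. Wang, The spiders $S(4m+2,2m,1)$ are $e$-positive, arXiv:2405.04915.

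\bibitem{TWW26}
D.Q.B. Tang, D.G.L. Wang, and M.M.Y. Wang, $e$-Positive caterpillars have maximum degree at most three, arXiv preprint, October 2026.

\bibitem{Tom26}
F. Tom, Graphs missing a connected partition, \emph{Adv. in Appl. Math.} 175 (2026), 103044.

\bibitem{Vai26}
A. Vailaya, Proper circular arc graphs are $e$-positive, arXiv:2609.33124.

\bibitem{WW20}
D.G.L. Wang and M.M.Y. Wang, A combinatorial formula for the Schur coefficients of chromatic symmetric functions, \emph{Discrete Appl. Math.} 285 (2020), 621--630.

\bibitem{WW26}
D.G.L. Wang and W.Z.Y. Wang, Schur positivity of three-legged spiders, arXiv:2610.03464.

\bibitem{Wol97}
H.L. Wolfgang III, \emph{Two Interactions between Combinatorics and Representation Theory: Monomial Immanants and Hochschild Cohomology}, Ph.D. thesis, MIT, 1997.

\end{thebibliography}
\end{document}
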